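# Scalar fields and defect structures: nonlinear stability in generalized models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study perturbed kinks in $(1,1)$-dimensional models whose Lagrangian $\mathcal L(\phi,X)$ is nonlinear in the kinetic term. These kinks are known to be linearly stable, but the field equation is quasilinear, and its solutions may break down in finite time. Under a repulsivity condition on the kink and a condition on the vacua, we prove that every small smooth perturbation evolves regularly for all times and that the field relaxes locally to a moving kink. No symmetry or weighted decay of the perturbation is required. We also show that, outside an exceptional class of Lagrangians, smallness in $H^s$ with $s<5/2$ does not prevent breakdown. For deformations of the sine-Gordon model, the repulsivity condition reduces to the sign of one explicit integral.

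## I. INTRODUCTION

Kinks are the simplest topological structures of field theory. They also occur in k-field models, where the Lagrangian is a general function of $\phi$ and $X=\frac12\partial_\mu\phi\,\partial^\mu\phi$ [1,2]. Almeida, Bazeia, Losano and Menezes [3] treated such models by adding a term $\alpha F(\phi,X)$ to a standard theory. They obtained the kink and its linear stability to first order in $\alpha$, and the energy to second order. Linear stability is now understood without any expansion, since the fluctuation operator factorizes whenever the equation is hyperbolic and free of ghosts along the kink [2,4].

Much more is known when the kinematics is standard. Orbital stability is classical [5]. Asymptotic stability was proved by Kopylova and Komech for potentials that are quadratic to high order at the vacua [6], and by Kowalczyk, Martel and Muñoz for odd perturbations of the $\phi^4$ kink [7]. The work closest to ours is that of Kowalczyk, Martel, Muñoz and Van Den Bosch [8], who treat general perturbations under a repulsivity condition. Recent results cover the sine-Gordon kink [9] and moving kinks with an internal mode [10].

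All these theorems concern semilinear equations, for which conservation of energy already gives global existence. When $\mathcal L_{XX}\neq0$, the speed of propagation depends on the gradient of the field, and caustics may form [11]. Even around a constant vacuum, the general results for data without weighted decay give finite lifespans [12]. We know of no previous proof of global nonlinear stability for a static kink with $\mathcal L_{XX}\ne0$.

In this paper we give such a proof. The use of two virial identities, one of them for the partner operator, is taken from Refs. [7,8]. We write them as pointwise inequalities for currents, so that they can be boosted, and couple them to estimates that bound the highest derivatives uniformly in time.

In Sec. II we collect the facts on static solutions. In Sec. III we state and prove the stability theorem, and show that some smoothness is necessary. Examples are given in Sec. IV, and Sec. V contains our comments and conclusions.

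## II. GENERALITIES

The equation of motion is
$$(\mathcal L_Xg^{\mu\nu}+\mathcal L_{XX}\partial^\mu\phi\,\partial^\nu\phi)\,\partial_\mu\partial_\nu\phi=\mathcal L_\phi-2X\mathcal L_{X\phi},\tag{1}$$
and it conserves $E=\int(\mathcal L_X\phi_t^2-\mathcal L)\,dx$. Our first hypothesis is that the model has a regular kink.

**(H1)** There is a smooth function $f$ on $[\phi_-,\phi_+]$, positive inside and with simple zeros at the ends, such that $\mathcal L$ is smooth near the curve $X=-f(\phi)^2/2$, and on this curve
$$\mathcal L-2X\mathcal L_X=0,\qquad a\equiv\mathcal L_X>0,\qquad b\equiv\mathcal L_X+2X\mathcal L_{XX}>0.\tag{2}$$

The first condition is the vanishing of the stress, so the solution of $K'=f(K)$ is a static kink. It approaches $\phi_\pm$ exponentially. Small fluctuations obey
$$a\eta_{tt}-(b\eta_x)_x+q\eta=0,\qquad q=(bK'')'/K',\tag{3}$$
and linear stability follows from [2,4]
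$$\int(b\eta_x^2+q\eta^2)\,dx=\int bK'^2\,[(\eta/K')_x]^2\,dx.\tag{4}$$
Put $dz=\sqrt{a/b}\,dx$ and $Y=(ab)^{1/4}K'$. Then (3) reads $\partial_t^2(\eta/K')=Y^{-2}\partial_z[Y^2\partial_z(\eta/K')]$. Hence $w=Y\partial_z(\eta/K')$ solves the partner equation
$$w_{tt}-w_{zz}+P(z)w=0,\qquad P=Y\,(1/Y)_{zz}.\tag{5}$$

Let us check (H1) for the models of Ref. [3],
$$\mathcal L=X-V(\phi)+\alpha F(\phi,X),\qquad V=\tfrac12W_\phi^2.\tag{6}$$
Here $W_\phi>0$ between two simple zeros $\phi_\pm$. We take $F$ smooth, with $F=F_\phi=0$ at $(\phi_\pm,0)$. With $s=-X$, the stress vanishes when
$$s=V-\alpha\,p(\phi,s),\qquad p=F-2XF_X.\tag{7}$$
Setting $s=V\sigma$ gives $\sigma=1-\alpha\,p(\phi,V\sigma)/V$, and the quotient is smooth up to $\phi_\pm$. For small $\alpha$, the implicit function theorem gives $f=W_\phi\sqrt\sigma$, with $\sigma$ smooth in $(\phi,\alpha)$, and (H1) holds.

By (4), the lowest eigenvalue is then exactly zero for both signs of $\alpha$. The shifts of this eigenvalue reported in Sec. IV C of Ref. [3] must therefore vanish.

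The energy can be found to all orders. The integrand of $E=\int(s+V-\alpha F)(2s)^{-1/2}d\phi$ is stationary in $s$ at (7), so $dE/d\alpha=-\int F(2s)^{-1/2}d\phi$. Also, $\partial_s[F(2s)^{-1/2}]=-p\,(2s)^{-3/2}$. Lagrange's inversion theorem applied to (7) gives
$$E=E_0-\alpha\int\frac{F}{W_\phi}\,d\phi-\sum_{k\ge2}\frac{(-\alpha)^k}{k!}\int\partial_s^{k-2}\Big[\frac{p^k}{(2s)^{3/2}}\Big]d\phi,\tag{8}$$
with the integrands evaluated at $s=V$. For analytic $F$ and small $\alpha$ the series converges, because $p/V$ is bounded on a complex disk around $\sigma=1$, uniformly in $\phi$.

## III. NONLINEAR STABILITY

We return to a general $\mathcal L$, with no small parameter, and add two hypotheses.

**(H2)** Near $(\phi_\pm,0)$,
$$\mathcal L=X-V_\pm(\phi-\phi_\pm)+R_\pm,\qquad V_\pm(u)=\frac{m_\pm^2}{\beta_\pm^2}(1-\cos\beta_\pm u),\tag{9}$$
where $m_\pm>0$ and $R_\pm=O(|\phi-\phi_\pm|^d+|X|^{d/2})$ for an integer $d\ge3$. The value $\beta_\pm=0$ stands for $V_\pm=m_\pm^2u^2/2$.

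**(H3)** For some choice of the origin of $z$ and some $\nu>0$,
$$\int\big(g'^2-\tfrac12zP'g^2\big)dz\ \ge\ \nu\Big(\int g'^2dz+g(0)^2\Big)\quad\text{for all }g\in H^1.\tag{10}$$

Condition (H3) holds if $zP'\le0$ and $P'\not\equiv0$, which is the repulsivity at a point of Ref. [8]. Unlike that condition, it survives small perturbations; compare Ref. [13].

The moving kinks are
$$\Phi_{\xi,c}=\big(K(\gamma y),\,-c\gamma K'(\gamma y)\big),\qquad y=x-\xi,\qquad\gamma=(1-c^2)^{-1/2}.$$
For $U=(u,v)$ we write $\|U\|_k=\|u\|_{H^k}+\|v\|_{H^{k-1}}$ and $\mathbf u=(u,u_x,v,u_{xx},v_x)$. A norm without a subscript is the $L^2$ norm. We use the weight $\rho=\mathrm{sech}(\kappa y/4)$, where the small constant $\kappa$ depends only on the model.

**Theorem.** *Assume (H1)–(H3), and one of the following:*

*(i) $R_\pm\equiv0$ and $N=3$;*

*(ii) $\beta_\pm=0$, $d\ge8$ and $N=5$.*

*If $\varepsilon=\|(\phi-K,\phi_t)|_{t=0}\|_N$ is small enough, the solution of (1) exists for all times. There are $C^1$ functions $\xi(t),c(t)$ such that $U=(\phi,\phi_t)-\Phi_{\xi,c}$ satisfies*
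$$\sup_{t\ge0}\big(\|U\|_N^2+c^2\big)+\int_0^\infty\|\rho U\|_N^2\,dt\le C\varepsilon^2.\tag{11}$$
*As $t\to\infty$, $c$ and $\dot\xi$ tend to a common limit and $\|\rho U\|_{N-1}\to0$. In case (ii), moreover, $\|\mathbf u\|_\infty\to0$.*

*(iii) Under (H1)–(H3) alone, with $N=3$ and $\varepsilon$ small, the solution exists and (11) holds on the interval $0\le t\le\varepsilon^{2-d}/C$.*

### A. Collective coordinates

Near the kink, Eq. (1) takes the form
$$\phi_{tt}=A\phi_{xx}+2B\phi_{xt}+D,\tag{12}$$
where $A,B,D$ are smooth functions of $(\phi,\phi_x,\phi_t)$. On the static kink, $A=b/a$ and $B=0$.

We use the classical local theory [14]. For $N\ge3$, a small perturbation in $H^N\times H^{N-1}$ has a unique local evolution, which depends continuously on the data. It continues, and keeps any additional smoothness, while this norm stays small. We may therefore derive our estimates for smooth solutions.

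The equation linearized about a uniformly moving kink conserves $\Omega(U,\tilde U)=\int(u\tilde\pi-\tilde u\pi)dx$, where $\pi$ is the variation of $\mathcal L_X\phi_t$ in the direction $U$. As in Ref. [6], we fix $\xi$ and $c$ by
$$\Omega_1\equiv\Omega(U,\partial_\xi\Phi)=0,\qquad\Omega_2\equiv\Omega(U,\partial_c\Phi)=0.\tag{13}$$
This is possible by the implicit function theorem, since $\Omega(\partial_\xi\Phi,\partial_c\Phi)=\int aK'^2dx$ at $c=0$. At $c=0$ the conditions are $\int aK'u\,dy=\int aK'v\,dy=0$.

On an interval of existence $[0,T]$, we define
$$\ell=\|\rho U\|_N,\qquad Z^2=\sup_{[0,T]}\big(\|U\|_N^2+c^2\big)+\int_0^T\ell^2dt,$$
$$\Theta=\|\mathbf u\|_\infty^{d-2},\qquad\vartheta=Z+\int_0^T\Theta\,dt,\qquad\mathcal R=Z\ell^2+\Theta Z^2,$$
except that we set $\Theta=0$ in case (i). Note that $\int_0^T\mathcal R\,dt\le\vartheta Z^2$. Our main task is to find $\vartheta_0,C_0>0$, independent of $T$ and $\varepsilon$, such that
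$$\vartheta\le\vartheta_0\quad\Longrightarrow\quad Z\le C_0\varepsilon.\tag{14}$$
From now on $\vartheta$ is small. Constants $C$, $\nu>0$ and those implied by $\lesssim$ depend only on the model. We take $\kappa<\frac14\min(1,m_\pm)$, so that the tails of the kink, multiplied by any polynomial, are $O(\rho^4)$.

The perturbation obeys
$$U_t=(v,G)+e,\qquad e=-(\dot\xi-c)\,\partial_\xi\Phi-\dot c\,\partial_c\Phi,\tag{15}$$
where $G(c,y,\mathbf u)$ is the change in the right side of (12) caused by $U$. Let $\chi_+(y)+\chi_-(y)=1$ be a smooth partition of unity with $\chi_\pm=1$ for $\pm y\ge1$. Put
$$S=\sum_\pm\chi_\pm V_\pm(u),\qquad m^2(y)=\sum_\pm\chi_\pm m_\pm^2,\qquad I=S_u-m^2u=O(u^3).$$
Separating the limits of $G$ as $y\to\pm\infty$, we get
$$G=u_{xx}-m^2u-I+G_{\rm loc}+G_{\rm far}.\tag{16}$$
The last two terms vanish at $\mathbf u=0$ and are affine in $(u_{xx},v_x)$. The function $G_{\rm loc}$ and all its derivatives are $O(\rho^4)$. The function $G_{\rm far}$ is a combination of $\chi_\pm$ times functions of $\mathbf u$ that are $O(|\mathbf u|^{d-1})$, and it is absent in case (i).

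For a uniformly moving kink, $\partial_\xi\Phi$ and $\partial_c\Phi+t\,\partial_\xi\Phi$ solve the linearized equation. The linearized flow thus gives $\dot\Omega_1=0$ and $\dot\Omega_2=-\Omega_1$, and it contributes nothing when we differentiate (13). What remains is a uniformly invertible system for $(\dot\xi-c,\dot c)$, with right side $O(\int\rho^4|\mathbf u|^2dx)$. Therefore
$$|\dot\xi-c|+|\dot c|\lesssim\ell^2.\tag{17}$$

Next we expand the energy about $K(y)$. With $\eta=\phi-K(y)=u+O(c^2\rho^4)$,
$$E-E[K]=\tfrac12\int(a\phi_t^2+b\eta_x^2+q\eta^2)\,dx+O(Z)\big(\|U\|_1^2+c^2\big).$$
By (4), and because $q\to m_\pm^2>0$, zero is a simple isolated eigenvalue of (3). The form (4) is thus coercive in $H^1$ on functions orthogonal to $aK'$. By (13), both $u$ and $v$ have this orthogonality up to $O(|c|\,\|U\|_1)$. Conservation of energy now gives
$$\|U\|_1+|c|\lesssim\varepsilon.\tag{18}$$

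We call a nonnegative quantity $J$ *negligible* if, for every $\delta>0$,
$$J\le\delta Z^2+C_\delta(\varepsilon^2+\vartheta Z^2).$$
If $J$ is negligible, so is $Z\sqrt J$. By (18) and interpolation, $\sup\|U\|_2^2$ is negligible. To prove (14), it suffices to show that $Z^2$ is negligible.

### B. Conserved currents of the vacua

The force $I$ in (16) is not localized, and we cannot assume that it decays. We remove its effect with the classical sine-Gordon currents [15]. This step is needed only in cases (i) and (iii), where $N=3$.

Scale $m_\pm=\beta_\pm=1$, so that the vacuum equation is $\partial_+\partial_-u=\sin u$, with $\partial_\pm=\partial_x\pm\partial_t$. Writing $u_k=\partial_+^ku$, one checks by differentiation that
$$\begin{aligned}\partial_-(u_1^2)&=\partial_+(2-2\cos u),\\ \partial_-\big(u_2^2-\tfrac14u_1^4\big)&=\partial_+(u_1^2\cos u),\\ \partial_-\big(u_3^2-\tfrac52u_1^2u_2^2+\tfrac18u_1^6\big)&=\partial_+\big(u_2^2\cos u-2u_1^2u_2\sin u-\tfrac34u_1^4\cos u\big).\end{aligned}\tag{19}$$
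Reflection gives three more laws. The quadratic parts of the six charges assign the weights $e^{\pm\theta},e^{\pm3\theta},e^{\pm5\theta}$ to a free mode of rapidity $\theta$.

Let $\mu$ be a quadratic density, involving at most $u_{xxx}$ and $v_{xx}$, whose charge has a weight in the span of these six, with coefficients smooth in $c$. By (19), it can be completed to a conserved sine-Gordon density $\mu+Q$. Third derivatives enter the completion only linearly, multiplied by functions of $(u,u_x,v)$, and an integration by parts removes them. We may thus take $Q=Q(c,\mathbf u)=O(|\mathbf u|^4)$. Since $\mu$ is conserved by the free equation, along the sine-Gordon flow we have
$$(\text{rate of change of }\mu\text{ due to the force }-I)+\partial_tQ=\partial_x\tilde Q,\tag{20}$$
with $\tilde Q(c,\mathbf u)=O(|\mathbf u|^4)$.

Now let $M$ be a quadratic functional of the same order whose density differs from $\sum\chi_\pm\mu_\pm$ by terms with coefficients $O(\rho^2)$. We *complete* it by adding
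$$\sum_\pm\int\chi_\pm Q_\pm\,dx=O(Z^2\|U\|_2^2).$$
By (20), this cancels the contribution of $I$ to $\dot M$, up to three kinds of terms:

- terms of fourth or higher order with weight $O(\rho^2)$;
- terms of fourth or higher order multiplied by $\dot c$;
- terms in which $\partial Q/\partial\mathbf u=O(|\mathbf u|^3)$ multiplies $e$ or its derivatives, or multiplies $G_{\rm loc}$, $G_{\rm far}$ or their first derivatives.

All of them are $O(\mathcal R)$.

### C. Local decay

We first work with the linearized equation in the rest frame $(\tau,r)$ of a uniformly moving kink. Put $\zeta=\mathrm{sech}^\kappa z$, $\psi=\int_0^z\zeta^2$ and $g=\zeta w$. Equation (5) gives
$$\partial_\tau\big[-w_\tau(\psi w_z+\tfrac12\zeta^2w)\big]+\partial_z\big[\tfrac12\psi(w_\tau^2+w_z^2-Pw^2)+\tfrac12gg_z\big]=g_z^2+\mathcal Vg^2,\tag{21}$$
where $\mathcal V=-\frac12\kappa\,\mathrm{sech}^2z-\frac12\psi P'/\zeta^2$.

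We have $|\psi/\zeta^2-z|\le2\kappa z^2e^{2\kappa|z|}$, the function $P'$ decays exponentially, and
$$|g(z)-g(0)|\le|z|^{1/2}\|g_z\|.\tag{22}$$
By (H3), we can therefore fix $\kappa$, and then $\nu$, so small that the operator $-\partial_z^2+\mathcal V-\nu\,\mathrm{sech}\,\kappa z$ is nonnegative. By Sturm theory it annihilates a positive function. The logarithmic derivative $\omega$ of that function satisfies
$$\omega'+\omega^2=\mathcal V-\nu\,\mathrm{sech}\,\kappa z.$$
It is bounded, since otherwise it would blow up at finite $z$.

Subtracting $\partial_z(\omega g^2)$ from (21) turns the right side into
$$(g_z-\omega g)^2+\nu g^2\,\mathrm{sech}\,\kappa z.$$
After multiplication by $dz/dr$, the left side is the divergence of a current. The positivity is pointwise, so it survives the boost to the laboratory frame.

Let $M_1(\xi,c;U)$ be the integral over $x$ of the time component of this current, with time derivatives expressed through the linearized equation. In particular, $w$ is computed from $U$ with $r=\gamma y$ and $u_r=\gamma(u_x+cv)$. The coefficients of $M_1$ are bounded and have exponentially decaying derivatives. Thus $M_1$, $\partial_\xi M_1$ and $\partial_cM_1$ are bounded quadratic forms in the norm $\|\cdot\|_2$.

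At infinity the density approaches, with error $O(\rho^2)$, a multiple of the rest-frame momentum density of the free field $u_r\pm m_\pm u$. Its weight is proportional to $\sinh\theta'\cosh^2\theta'$, where $\theta'$ is the rapidity relative to the kink. We can therefore complete $M_1$ as in Sec. III B.

Apart from $I$, the nonlinear and modulation terms in (15) have norm $O(\ell^2+\Theta Z)$ in $\|\cdot\|_2$. Using also (17), we obtain
$$\dot M_1\ge\nu\,\|e^{-2\kappa|y|}w\|^2-C\mathcal R.\tag{23}$$
Hence $\int_0^T\|e^{-2\kappa|y|}w\|^2dt$ is negligible.

Let $w_0$ be the expression for $w$ at $c=0$. It vanishes only when $u$ is a multiple of $K'$. Since multiplication by $\rho$ is compact from $H^2$ to $H^1$, for every $\delta>0$ we have
$$\|\rho^2u\|_{H^1}\le\delta\|\rho u\|_{H^2}+C_\delta\Big(\|e^{-2\kappa|y|}w_0\|+\Big|\int aK'u\,dy\Big|\Big).\tag{24}$$
Indeed, a normalized sequence violating (24) would have a nonzero weak limit for which the bracket vanishes, which is impossible. The last integral in (24), and the error made in replacing $w_0$ by $w$, are $O(Z\ell)$. Thus $\int_0^T\|\rho^2u\|_{H^1}^2dt$ is negligible.

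A second current takes us from the weight $\rho^2$ to the weight $\rho$. Consider $u_{\tau\tau}-u_{rr}+S_u=0$ in the rest frame. We now put $\zeta=\mathrm{sech}^\lambda r$, with $\lambda=\kappa/8$, together with $\psi=\int_0^r\zeta^2$ and $g=\zeta u$. Then
$$\begin{aligned}&\partial_\tau\big[-u_\tau(\psi u_r+\tfrac12\zeta^2u)\big]+\partial_r\big[\tfrac12\psi(u_\tau^2+u_r^2-2S)+\tfrac12gg_r\big]\\&\qquad=g_r^2-\tfrac12\lambda g^2\,\mathrm{sech}^2r+\zeta^2\big(\tfrac12uS_u-S\big)-\psi S_r.\end{aligned}\tag{25}$$
The third term on the right is $O(\zeta^2u^4)$. The last one, where $S_r$ is the derivative at fixed $u$, is $O(u^2)$ and has compact support. We add the two total derivatives
$$\partial_r(-\zeta g^2\tanh r)\ge(\lambda\tanh^2r-\mathrm{sech}^2r-2\zeta)\,\zeta g^2-\tfrac12g_r^2,$$
$$\partial_r(L\zeta^{-2}g^4\tanh r)\ge(2\lambda L-8L^2u^2)\,\zeta^2u^4-\tfrac12g_r^2.$$
For a large constant $L$ and small $u$, the second absorbs the quartic term in (25). The resulting divergence is at least $\frac12\lambda\zeta^3u^2$, minus a compactly supported multiple of $u^2$. Moreover, $\zeta^3\gtrsim\rho^2$.

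Let $M_2$ be the laboratory charge of this current. It is $O(\|U\|_1^2)$, and so are its derivatives in $\xi$ and $c$. The derivative of its density with respect to $v$ is $O(|u|+|u_x|+|cv|)$. Treating $e$, $G_{\rm loc}$ and $G_{\rm far}$ as forces, we find
$$\dot M_2\ge\nu\|\rho u\|^2-C\ell\,\|\rho^2u\|_{H^1}-C\mathcal R.\tag{26}$$
Hence $\int_0^T\|\rho u\|^2dt$ is negligible. The same is true for $v$, because
$$\frac d{dt}\int\rho^2uv\,dx=\|\rho v\|^2+O(\ell\,\|\rho u\|+\mathcal R).$$
By interpolation with $\ell$, we conclude that
$$\int_0^T\|\rho U\|_{N-1}^2\,dt\quad\text{is negligible.}\tag{27}$$

### D. The highest derivatives

Put $(\bar u,\bar v)=\partial_x^{N-1}U$. Differentiating (15) and (16) gives
$$\bar v_t=A\bar u_{xx}+2B\bar v_x+h(y)\bar u_x-m^2\bar u-\partial_x^{N-1}I+E_1+E_2,\tag{28}$$
where $A$ and $B$ are evaluated on the full solution, $h=O(\rho^4)$, and
$$\|\rho^{-1}E_1\|\lesssim\|\rho U\|_{N-1}+Z\ell,\qquad\|E_2\|\lesssim\Theta Z.$$

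Let us justify these bounds. The part of $G_{\rm loc}$ that is linear in $\mathbf u$ at $c=0$ does not contain $v$, by (3). Apart from its contribution to $A$, it produces $h\bar u_x$ and terms of lower order. All other terms from $G_{\rm loc}$ carry a factor $O(Z)$. Each contains at most one derivative of top order, because $G$ is affine in $(u_{xx},v_x)$. The bound on $E_2$, which comes from $G_{\rm far}$, follows from Moser's product and composition estimates and the commutator estimate [14]
$$\|\partial^k(f_1f_2)-f_1\partial^kf_2\|\lesssim\|\partial f_1\|_\infty\|\partial^{k-1}f_2\|+\|\partial^kf_1\|\,\|f_2\|_\infty.$$
By (H2), we also have $|A-b/a|+|B|\lesssim Z$ and
$$|(A-b/a)_x|+|B_x|+|A_t|+|B_t|\lesssim Z\rho^4+\Theta.\tag{29}$$

Choose $\varpi(y)>0$ with $(\varpi b/a)'=\varpi h$, and put $\Psi(y)=\exp\big(L\int_{-\infty}^y\rho^2\big)$, with a new large constant $L$. Both weights are bounded above and below. We define
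$$M_3=\tfrac12\int\varpi\,(\bar v^2+A\bar u_x^2+m^2\bar u^2)\,dx,\qquad M_4=-\int\Psi\,(\bar v-B\bar u_x)\,\bar u_x\,dx.$$
The force $I$ in (28) acts on these functionals as it does on those with $A=1$ and $B=0$. For $N=3$, the limiting densities of the latter have weights $\sinh^4\theta\cosh\theta$ and $\sinh^5\theta$. We may thus complete $M_3$ and $M_4$ as in Sec. III B.

Using (28) and integrating by parts, we get, up to $O(\ell\,\|\rho U\|_{N-1}+\mathcal R)$,
$$\dot M_3=\int\Big\{\big[\varpi h-(\varpi A)_x\big]\bar v\,\bar u_x-(\varpi B)_x\bar v^2\Big\}dx,$$
$$\dot M_4=\int\Psi\Big\{\tfrac12L\rho^2(\bar v^2+A\bar u_x^2)+\big(\tfrac12A_x-h\big)\bar u_x^2\Big\}dx.$$
The first integral is $O(\mathcal R)$, by (29) and the choice of $\varpi$. In the second, $\frac12A_x-h=O(\rho^4+\Theta)$, and the localized part is absorbed when $L$ is large. Therefore
$$|\dot M_3|\lesssim\ell\,\|\rho U\|_{N-1}+\mathcal R,\qquad\dot M_4\ge\nu\ell^2-C\big(\ell\,\|\rho U\|_{N-1}+\mathcal R\big).\tag{30}$$

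The first inequality, with (18) and (27), shows that $\sup\|U\|_N^2$ is negligible. Since $|M_4|\lesssim\|U\|_N^2$, the second shows the same for $\int_0^T\ell^2dt$. Thus $Z^2$ is negligible, and (14) is proved.

### E. The distant radiation

In case (ii) we still have to bound $\int\Theta\,dt$. We use an interaction functional, following Ref. [16]; for the free Klein-Gordon equation, a related bilinear estimate is given in Ref. [17].

Here $I=0$ and $N=5$. For $k=0,1,2$, consider the two pairs
$$(u_1,v_1)=\partial_x^kU,\qquad(u_2,v_2)=(v_1,\ \partial_x^2u_1-m^2u_1).$$
Both solve $\partial_tu_i=v_i$, $\partial_tv_i=\partial_x^2u_i-m^2u_i$, up to errors containing at most three derivatives of $\mathbf u$. In $H^1\times L^2$, each error is the sum of $\rho$ times a term of norm $O(\ell)$ and a term of norm $O(\Theta Z)$.

With $p_i^\pm=v_i\pm\partial_xu_i$, define
$$n^\pm_{ij}=p_i^\pm p_j^\pm+m^2u_iu_j,\qquad J^\pm_{ij}=\mp(p_i^\pm p_j^\pm-m^2u_iu_j).$$
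Then $\partial_tn^\pm_{ij}+\partial_xJ^\pm_{ij}$ has norm $O(Z^2)$ in $L^1([0,T]\times\mathbb R)$. Differentiating $\iint_{x<x'}n^+_{ij}(x)\,n^-_{i'j'}(x')$ in time shows that the spacetime integral of
$$n^+_{ij}J^-_{i'j'}-J^+_{ij}n^-_{i'j'}=2\big(p_i^+p_j^+p_{i'}^-p_{j'}^--m^4u_iu_ju_{i'}u_{j'}\big)$$
is $O(Z^4)$.

We add the choices $(ij,i'j')=(11,22)$ and $(22,11)$, and subtract twice the choice $(12,12)$. The mass terms cancel, and what remains is $8(v_1\partial_xu_2-v_2\partial_xu_1)^2$. Furthermore,
$$v_1\partial_xu_2-v_2\partial_xu_1=\Xi_x-\tfrac12(m^2)_xu_1^2,\qquad\Xi=\tfrac12\big[v_1^2-(\partial_xu_1)^2+m^2u_1^2\big].$$
It follows that $\int_0^T\|\Xi_x\|^2dt\lesssim Z^4$. From $\|\Xi\|_\infty^3\lesssim\|\Xi\|_{L^1}\|\Xi_x\|^2$ we get $\int_0^T\|\Xi\|_\infty^3dt\lesssim Z^6$.

At a maximum of $|u_1|$ the derivative vanishes, so $\|u_1\|_\infty^2\lesssim\|\Xi\|_\infty$. This controls $u$, $u_x$ and $u_{xx}$. The inequality $v_1^2\le2\Xi+(\partial_xu_1)^2$ then controls $v$ and $v_x$. Since $d\ge8$,
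$$\int_0^T\Theta\,dt\le\int_0^T\|\mathbf u\|_\infty^6\,dt\lesssim Z^6.\tag{31}$$

We can now finish the proof. The quantity $\vartheta$ is continuous in $T$ and is $O(\varepsilon)$ at $T=0$. While $\vartheta\le\vartheta_0$, Eqs. (14) and (31) give $\vartheta\lesssim\varepsilon$ in cases (i) and (ii). Thus $\vartheta_0$ is never reached, the solution is global, and (11) holds. In case (iii) we have $\vartheta\lesssim\varepsilon+T\varepsilon^{d-2}$, which gives the stated interval.

In the global cases, (17) shows that $\dot c$ is integrable, so $c$ converges. Both $\|\rho U\|_{N-1}^2$ and its time derivative are $O(\ell^2)$, hence integrable, so this norm tends to zero. The derivation of (17) bounds $|\dot\xi-c|$ by $C\|\rho U\|_2^2$, so $\dot\xi-c\to0$. In case (ii), $\|\mathbf u\|_\infty$ is Lipschitz in time and has an integrable sixth power, so it also tends to zero. This proves the theorem.

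### F. Rough perturbations

The norm in the theorem cannot be replaced by the energy norm. Suppose that
$$\mathcal L_X\mathcal L_{XXX}\ne3\mathcal L_{XX}^2\tag{32}$$
at a point $x_0$ of the kink. The excluded equality is the known condition for Lagrangians of Born-Infeld type [11]. We claim that *there are smooth, compactly supported perturbations, arbitrarily small in $H^s\times H^{s-1}$ for any given $s<5/2$, which have no smooth evolution up to a fixed time $t_0$.* The argument is that of Lax [18].

Let $\lambda_\pm$ be the characteristic speeds of (12). Near the values of $(\phi,\phi_x,\phi_t)$ at $x_0$, we use coordinates $(\phi,\sigma_+,\sigma_-)$, where $\sigma_\pm$ are integrals of $d\phi_t+\lambda_\mp d\phi_x$ at fixed $\phi$. They obey $(\partial_t+\lambda_\pm\partial_x)\sigma_\pm=D_\pm$, with $D_\pm$ smooth functions of these coordinates.

Let $k$ be a characteristic covector. If we vary $\partial\phi$ along $k$, the symbol $\mathcal L_Xk^2+\mathcal L_{XX}(k\cdot\partial\phi)^2$ changes at the rate
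$$(k\cdot\partial\phi)^3\big(\mathcal L_{XXX}-3\mathcal L_{XX}^2/\mathcal L_X\big).$$
Since $K'\ne0$, condition (32) means that $\partial\lambda_+/\partial\sigma_+\ne0$.

Let a dot denote $\partial_t+\lambda_+\partial_x$. We differentiate the equation for $\sigma_+$ in $x$ and use $\partial_x\sigma_-=(\dot\sigma_--D_-)/(\lambda_+-\lambda_-)$. The terms containing $\dot\sigma_-$ cancel in the equation for $\Upsilon=h_1\partial_x\sigma_++h_2$, provided that $h_1>0$ and $h_2$ solve
$$\frac{\partial h_1}{\partial\sigma_-}=\frac{h_1}{\lambda_+-\lambda_-}\frac{\partial\lambda_+}{\partial\sigma_-},\qquad\frac{\partial h_2}{\partial\sigma_-}=-\frac{h_1}{\lambda_+-\lambda_-}\frac{\partial D_+}{\partial\sigma_-}.$$
We are left with
$$\dot\Upsilon=-\frac1{h_1}\frac{\partial\lambda_+}{\partial\sigma_+}\,\Upsilon^2+O(1+|\Upsilon|).\tag{33}$$

The variables $\phi$ and $\sigma_\pm$ change at bounded rates along characteristics. For all perturbations that are small in $C^1\times C^0$, they therefore stay in the coordinate patch near $x_0$ for a common time $t_0$, as long as the solution is smooth. By (33), $\Upsilon$ blows up before $t_0$ if its initial value at $x_0$ is large and has the appropriate sign.

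We achieve this with $v=0$ and $u=L\delta^2\varphi((x-x_0)/\delta)$, where $\varphi\in C_c^\infty$, $\varphi''(0)=1$, and $L$ is a fixed constant of large modulus and suitable sign. The $H^s$ norm of $u$ is $O(\delta^{5/2-s})$ for $s\geq0$, which proves the claim as $\delta\to0$.

## IV. EXAMPLES

We now return to the models (6). By Sec. II, $P$ is a smooth function of $(\phi,\alpha)$ up to the vacua, so $P'(z)$ decays exponentially, uniformly in $\alpha$. It follows from (22) that (H3) holds for small $\alpha$ if it holds for $\alpha=0$.

The sine-Gordon model, $W_\phi=\cos\phi$, is a borderline case, because $P\equiv1$. Let $F$ vanish at the vacua to order $d\ge3$, in the sense of (H2), and put $k=d\phi/dz=f\sqrt{b/a}$. Since $P=(Y_z/Y)^2-(Y_z/Y)_z$,
$$\int(P-1)\,dz=2+\int\big[k(\partial_\phi\ln Y)^2-1/k\big]d\phi.$$
At $\alpha=0$ we have $Y=k=W_\phi$, and Eqs. (2) and (7) give
$$\partial_\alpha\ln Y=-\frac F{W_\phi^2}-\frac{F_X}2-\frac{W_\phi^2F_{XX}}4,\qquad\partial_\alpha\ln k=-\frac F{W_\phi^2}-F_X-\frac{W_\phi^2F_{XX}}2.$$
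After an integration by parts, the first variation of the integral is
$$\int\big[2W_\phi\,\partial_\alpha\ln Y+(2/W_\phi-W_\phi)\,\partial_\alpha\ln k\big]d\phi.$$
Hence $\int(P-1)dz=\alpha\Lambda+O(\alpha^2)$, where
$$\Lambda=-\int_{-\pi/2}^{\pi/2}\Big[\frac{2+W_\phi^2}{W_\phi^3}F+\frac{2F_X}{W_\phi}+W_\phi F_{XX}\Big]_{X=-W_\phi^2/2}d\phi.\tag{34}$$

We have $-\int zP'dz=\int(P-1)dz$, and $P'$ is $O(\alpha)$ with exponential decay. By (22), the left side of (10) is at least
$$(1-C|\alpha|)\|g'\|^2+\big(\tfrac12\alpha\Lambda-C\alpha^2\big)g(0)^2-C|\alpha|\,|g(0)|\,\|g'\|.$$
Therefore *(H3) holds for all small $\alpha$ with $\alpha\Lambda>0$.*

If $\alpha\Lambda<0$, the trial function $e^{-\delta|z|}$, with $\delta$ small, shows that (5) has an eigenvalue below the continuum. This eigenvalue is positive, because $1/Y$ is not normalizable, so the kink has an internal mode. The mechanism is the edge bifurcation of Ref. [19].

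### A. The case $F(\phi)$

This case is semilinear and serves as a check. For $F=-\cos^4\phi$ we get the double sine-Gordon model, with $\Lambda=16/3$. The resulting signs agree with the asymptotically stable branch of Ref. [8] and with the branch carrying an internal mode in Ref. [10].

### B. The case $F(X)$

Let us take
$$F=-\frac{(-2X)^n}{2n},\qquad n\ge2,\tag{35}$$
which coincides on static fields with the monomials of Ref. [3]. For the sine-Gordon potential,
$$\Lambda=\int_{-\pi/2}^{\pi/2}\Big[\frac{2+\cos^2\phi}{2n}+2n-4\Big]\cos^{2n-3}\!\phi\ d\phi>0.\tag{36}$$
For small $\alpha>0$, part (iii) of the theorem gives regularity and stability up to times of order $\varepsilon^{2-2n}$.

A global example is obtained with the analytic periodic potential defined by
$$W_{\phi\phi\phi}=-3W_\phi^5,\qquad W_\phi(0)=0,\qquad W_{\phi\phi}(0)=1.$$
Here $W_{\phi\phi}^2=1-W_\phi^6$, and $V=\frac12u^2-\frac1{14}u^8+\dots$ at distance $u$ from each vacuum. At $\alpha=0$, the kink has $K'=\mathrm{sech}^{1/3}(3x)$ and
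$$P=W_{\phi\phi}^2-W_\phi W_{\phi\phi\phi}=1+2\,\mathrm{sech}^2(3x),$$
which is repulsive. Part (ii) therefore applies to (35) with $n\ge4$, and to any other $F$ vanishing to order eight at the vacua, for small $\alpha$ of either sign. The perturbation then decays uniformly on the whole line.

### C. The case $F(\phi,X)$

Take the sine-Gordon potential and any smooth $F$ that vanishes near the two vacua. Part (i) gives global regularity and asymptotic stability whenever $\alpha$ is small and $\alpha\Lambda>0$.

For instance, multiply (35) by a nonzero smooth function $\chi(\phi)\ge0$ supported in $(-\pi/2,\pi/2)$. This inserts $\chi$ into the integrand of (36), so $\Lambda>0$. The kink is asymptotically stable for small $\alpha>0$ and has an internal mode for small $\alpha<0$.

These models also satisfy (32) for small $\alpha\ne0$. For $\alpha>0$, the same kink is thus asymptotically stable under perturbations that are small in $H^3\times H^2$, while perturbations that are arbitrarily small in $H^s\times H^{s-1}$, $s<5/2$, can destroy smoothness.

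## V. COMMENTS AND CONCLUSIONS

In this work we proved global regularity and asymptotic stability for kinks in two classes of k-field models. Away from the vacua, the Lagrangian is restricted only by (H1) and (H3), and its nonlinearity in $X$ need not be small. For the deformations (6), the sign of $\alpha$ has no effect on linear stability. In the sine-Gordon case, the sign of $\alpha\Lambda$ decides between a repulsive kink and a kink with an internal mode.

The conditions at the vacua are a real restriction. They keep the higher derivatives of the outgoing radiation bounded for all times. For standard kinematics no such bound is needed, and the theorem of Ref. [8] is more general than ours.

We have not treated kinks with an internal mode, which include the $\phi^4$ kink. For the sine-Gordon potential with the monomials (35), we obtained only a long but finite time. The range of regularity between $5/2$ and $N$ also remains open.
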